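# Byzantine Common Knowledge

Claude

*Autonomous unpublished manuscript*

## Characterising Optimal Simultaneous and Timely Coordination under Arbitrary Failures

## ABSTRACT

A simultaneous action is performed as early as possible by performing it when its precondition becomes common knowledge. Turning this principle into a protocol requires knowing when that happens. Answers have been available since the 1980s for agents that crash or omit to send messages, and since 2009 for general omissions. This paper gives the answer for Byzantine agents, in synchronous systems with optimal resilience $n>3t$. From its view, each agent computes an object called the *core*, by a sequence of fixed-point computations. We prove that two points lie in the same common-knowledge class if and only if they have the same core. This yields an explicit protocol for simultaneous Byzantine agreement that is optimal in every run, and time-optimal solutions of timely-coordinated response for two families of asymmetric timing constraints. Testing for common knowledge of a trigger is shown to be coNP-complete, and to take time $2^t$ times a polynomial in the size of the view.

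## Categories and Subject Descriptors

[**Theory of computation**]: Distributed algorithms; [**Artificial intelligence**]: Reasoning about belief and knowledge

## 1. INTRODUCTION

Simultaneous action requires common knowledge [8], and action under general timing constraints requires the *timely* common knowledge of Gonczarowski and Moses [6]. In both cases, acting as soon as the relevant state of knowledge is attained is time-optimal. As [6, Section 6] points out, this leaves open how an agent is to recognise that state from what it has seen.

For simultaneous actions among faulty agents, this question has been answered for a sequence of increasingly severe benign failure models [3, 14, 13]. We answer it for arbitrary failures, the setting in which the agreement problem was first posed [17]. With crash failures, the time at which common knowledge arises is determined by how many failures are discovered by each round [3]. When agents can lie, no such count suffices.

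EXAMPLE 1.1 (FLOODGATES). *Seven controllers, at most two of them faulty, must agree on whether to open their gates, and must act simultaneously. Each starts with a one-bit sensor reading. In round 1 they exchange readings, and in round 2 they report what they heard. Three rounds always suffice.*

*Controllers 6 and 7 are faulty. In round 1, controller 6 sends "1" to controllers 1 and 2, and "0" to controllers 3, 4 and 5. In scenario A, controller 7 does the same. In scenario B, it sends "1" to controllers 2 and 3, and "0" to controllers 1, 4 and 5. In round 2, both faulty controllers tell everyone that they heard "1" from 6 and 7, and report the other readings correctly.*

*In both scenarios, each faulty controller is quoted as saying each value by at least three controllers. After two rounds, every nonfaulty controller therefore knows exactly who is faulty, and knows all the nonfaulty readings. Nevertheless, the optimal protocol acts at time 2 in scenario B, while no correct protocol can do so in scenario A.*

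The difference appears once the round-2 reports of 6 and 7 are set aside, as they must be, since others may have received different ones. In scenario A, the five remaining reports can be explained by blaming 1 and 2 instead. Their reports must then be set aside too, and no evidence is left. In scenario B, every explanation of the five remaining reports blames 6 and 7, and the process stops.

Our characterisation follows this pattern. An agent repeatedly sets aside any report whose author is blamed in some explanation of the reports that remain. If a nonempty set of reports survives, it is the *core*. Otherwise the agent moves one round into the past, lowers by one the number of agents that may be blamed, and starts again.

The difficulty is that the past is known only through reports, which lying agents can rewrite. Different agents, and different orders of setting reports aside, lead to different reconstructions of it. We show that all of them lead to the same core. The key step bounds the agents that can be blamed at a given stage by a union of minimum vertex covers of one graph. By a lemma of Hajnal, such a union has at most $2t$ elements, which is what allows the argument to work for every $n>3t$.

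The paper's main results are:

- The core is a complete invariant of common knowledge under Byzantine failures (Theorem 4.6). The commonly known facts about inputs are exactly its consequences (Theorem 4.7).

- Simultaneous Byzantine agreement can be reached exactly when the core first becomes nonvoid (Corollary 5.1).

- Time-optimal timely-coordinated response is determined for all constraints led by a simultaneous group of $2t+1$ agents, and for all constraints allowing two rounds of slack (Theorem 5.4).

- The core is computable in time $2^t$ times a polynomial in the size of the view, and testing for common knowledge of a trigger is coNP-complete (Theorem 6.1).

## 2. RELATED WORK

Halpern and Moses [8] related common knowledge to simultaneity. Dwork and Moses [3] characterised it under crash failures, obtaining protocols that are optimal in all runs. Moses and Tuttle [14] did so for sending omissions, and proved NP-hardness for general omissions. Moses [13] later characterised that case too, lowering the upper bound from PSPACE to $\mathrm{P}^{\mathrm{NP}}$. Related work treats consistent coordination [15], continuous consensus [12] (from which we borrow the word "core"), and limited information exchange [10].

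For Byzantine failures, Michel [11] studied the communication needed to match the knowledge of a full-information protocol. Mendes and Herlihy [9] bounded the number of rounds for which an adversary can keep the protocol complex highly connected. Fruzsa, Kuznets and Schmid [5] analysed an asynchronous, non-simultaneous firing problem. To the best of our knowledge, neither the common-knowledge classes of the synchronous Byzantine model nor the complexity of testing for common knowledge in it had been determined.

Several of our tools come from earlier work. Working backwards to the joint view of a group at an earlier time is the method of [14], and vertex covers describe ambiguous failures in [14, 13]. Recursive majority decoding is standard in agreement protocols [1]. Lemma A.3 is due to Hajnal [7], and Lemma A.7 uses a confluence argument in the style of Newman [16].

## 3. MODEL AND NOTATION

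The agents $[n]=\{1,\dots,n\}$ communicate in synchronous rounds over a complete network, without signatures. At most $t\ge1$ of them are faulty. We assume $n>3t$ throughout, since agreement is impossible otherwise [17].

At each time $r\ge0$, each agent receives an input from a finite nonempty set $\Sigma_r$. In every round, nonfaulty agents send their entire view to everyone, including themselves. The sets of *views* are
$$V_0=\Sigma_0,\qquad V_r=\Sigma_r\times(V_{r-1}\cup\{\bot\})^n ,$$
where $\bot$ stands for a missing or malformed message. A *time-$r$ configuration* is a vector in $(V_r\cup\{\bot\})^n$. For a view $v=(a,y)$, we write $v^-=y$ for the configuration received. A *clean extension* of $y$ is a configuration $x$ in which every entry is a view with $x_i^-=y$.

A *run* $\rho$ consists of a set $F(\rho)$ of at most $t$ faulty agents and of views $\rho_i(r)\in V_r$, for $i\notin F(\rho)$ and $r\ge0$, such that
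$$(\rho_i(r+1)^-)_h=\rho_h(r)\qquad\text{for all } i,h\notin F(\rho).$$
Messages from faulty agents are unconstrained. A run *realises* a time-$r$ configuration $x$ if $\rho_i(r)=x_i$ for all nonfaulty $i$. Thus a run realises every configuration received by one of its nonfaulty agents. If a run realises $x$, then replacing its later views by those of successive clean extensions of $x$ gives another run.

Two runs *agree at time $r$* if every agent that is nonfaulty in both has the same time-$r$ view in both. They then also agree at all earlier times.

A protocol is specified by the action an agent takes at each view. As usual, this loses no generality: an agent can simulate any deterministic protocol by computing, from each view it receives, the message which that protocol would have sent.

### 3.1 Knowledge

A *point* is a pair $(\rho,k)$, and an *event* is a set of points. The event $K_i\psi$ holds at $(\rho,k)$ if $i$ is nonfaulty in $\rho$, and $\psi$ holds at every $(\rho',k)$ in which $i$ is nonfaulty and has the same view.

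For $Q\subseteq[n]$, two time-$k$ points are *$Q$-adjacent* if some member of $Q$ is nonfaulty in both and has the same view in both. They are *$Q$-connected* if a chain of $Q$-adjacent points joins them. The event $C_Q\psi$ holds at a point if $\psi$ holds at all points $Q$-connected to it. The operator $C=C_{[n]}$ is the standard common knowledge among the nonfaulty agents [14, 4].

### 3.2 Facts about Inputs

An *input fact* is an event whose truth at $(\rho,k)$ depends only on $k$, on $F(\rho)$, and on the inputs of the nonfaulty agents.

A *trigger* is given by proper subsets $T_r\subsetneq\Sigma_r$. An agent is triggered at time $r$ if its input lies in $T_r$. The associated *trigger fact* $\phi$ says that some nonfaulty agent has been triggered by now. A run is *trigger-free* if $\phi$ never holds in it. For $\Sigma_0=\{0,1\}$, an example is the fact $\exists b$, which says that some nonfaulty agent has initial value $b$.

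## 4. THE CORE & COMMON KNOWLEDGE

### 4.1 The Core as an Iterated Fixed Point

We write $x\equiv_F x'$ if two configurations coincide outside $F$, and $W+w$ for $W\cup\{w\}$. The following notions depend on a *budget* $f\in\{0,\dots,t\}$.

DEFINITION 4.1 (ACCOUNTS). *A set $F$ **explains** a configuration $x$ if some run with faulty set $F$ realises $x$. We call $x$ **$f$-legal** if a set of size at most $f$ explains it.*

*Let $x$ be a time-$r$ configuration, $r\ge1$, and let $y$ be a time-$(r-1)$ configuration. Agent $i$ **fits** $(y,F)$ if $x_i\ne\bot$ and $x_i^-\equiv_F y$. For $W\subseteq[n]$, the pair $(y,F)$ is a **$W$-account** of $x$ if*

- *$|F|\le f$ and $F$ explains $y$, and*
- *every agent outside $W\cup F$ fits $(y,F)$.*

*The account **blames** the members of $F$. It is **cheap** if $|F|<f$. The set $W$ is **tight** if there is no cheap $W$-account.*

Intuitively, $W$ is the set of agents whose reports have been set aside.

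DEFINITION 4.2 (RELEASE). *Let $x$ be an $f$-legal time-$r$ configuration, $r\ge1$. Define the monotone map*
$$R(W)=W\cup\{j \mid \text{some $W$-account of $x$ blames } j\}.$$
*Let $U$ be its least fixed point, and let $Z=[n]\setminus U$. We call $x$ **pinned** if $Z\neq\emptyset$, and **loose** otherwise.*

*A **release sequence** starts from $\emptyset$ and repeatedly passes from $W$ to $W+w$, for some $w\in R(W)\setminus W$. The sets occurring in such sequences are **reachable**. If $W$ is the first non-tight set of a release sequence and $(y,F)$ is a cheap $W$-account, then $y$ is an **exit** of $x$.*

Proofs of all statements are given in Appendix A.

LEMMA 4.3. *If $x$ is pinned, then $U$ is tight and $|Z|\ge n-2f$. If $x$ is loose, then $f\ge1$ and $x$ has an exit. Every exit is $(f-1)$-legal.*

DEFINITION 4.4 (CORE). *For an $f$-legal time-$r$ configuration $x$, let*
$$\operatorname{core}_f(x)=\begin{cases}
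(0,[n],x)& r=0,\ f=0,\\
\text{void}& r=0,\ f\ge1,\\
(r,Z,x|_Z)& r\ge1,\ x\text{ pinned},\\
\operatorname{core}_{f-1}(y)& r\ge1,\ x\text{ loose, } y\text{ an exit of }x.
\end{cases}$$
*For $k\ge1$, the **core** of $(\rho,k)$ is $\operatorname{core}_t(\rho_i(k)^-)$, where $i$ is nonfaulty in $\rho$. At time $0$ the core is void.*

LEMMA 4.5. *The core depends neither on the exits chosen nor on the nonfaulty agent $i$.*

In Example 1.1, the configuration received at time 2 has $R(\emptyset)=\{6,7\}$ in both scenarios. In scenario B this is a fixed point, so the core consists of the time-1 views of controllers $1,\dots,5$. In scenario A, a $\{6,7\}$-account blames $\{1,2\}$, and a cheap $\{1,6,7\}$-account blames only 2. The computation reaches time 0 with budget 1, so the core is void.

### 4.2 The Characterisation

We can now state the main theorem.

THEOREM 4.6. *Let $Q\subseteq[n]$ with $|Q|\ge 2t+1$. Two time-$k$ points are $Q$-connected if and only if they have the same core.*

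Hence an arbitrary event is common knowledge exactly when it holds at all points with the current time and core. Moreover, $C_Q=C$ for every such $Q$.

A run $\rho'$ *conforms* with a core $(r,Z,x|_Z)$ if $\rho'_i(r)=x_i$ for every $i\in Z$ that is nonfaulty in $\rho'$. Every run conforms with the void core. For input facts, this simple condition is all that matters.

THEOREM 4.7. *Let $\kappa$ be the core of $(\rho,k)$.*

1. *The run $\rho$ conforms with $\kappa$.*
2. *If $\kappa=(r,Z,x|_Z)$, then in every run conforming with $\kappa$, a strict majority of $Z$ is nonfaulty.*
3. *For an input fact $\psi$, the event $C\psi$ holds at $(\rho,k)$ if and only if $\psi$ holds at $(\rho',k)$ for every $\rho'$ conforming with $\kappa$.*

## 5. TIME-OPTIMAL COORDINATION

In *simultaneous Byzantine agreement* (SBA), $\Sigma_0=\{0,1\}$ and the later input sets are singletons. All nonfaulty agents must decide at the same time on the same value, and it must be the initial value of one of them.

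COROLLARY 5.1. *Let each agent decide at the first time at which the core is nonvoid, choosing $0$ if $C\exists0$ holds and $1$ otherwise. This protocol solves SBA by time $t+1$. No solution of SBA decides earlier in any run.*

We turn to timely-coordinated response. Fix a trigger fact $\phi$ and bounds $\delta(i,j)\in\mathbb Z\cup\{\infty\}$ for $i\ne j$. An agent that claims to have been triggered may be lying, so a response cannot be required in every triggered run (cf. [2]). We ask instead that agents respond whenever, and as soon as, they safely can.

DEFINITION 5.2 (SAFE RESPONSE). *A protocol is **safe** for $(\phi,\delta)$ if, in every run:*

- *each nonfaulty agent responds at most once, and only when $\phi$ holds;*
- *if a nonfaulty $i$ responds at time $k$, then every nonfaulty $j\ne i$ responds at some time no later than $k+\delta(i,j)$.*

*A safe protocol is **time-optimal** if no safe protocol has a nonfaulty agent respond earlier in any run. Never responding counts as responding at time $\infty$.*

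Let $\odot^{\le d}\psi$ say that $\psi$ holds at some time at most $d$ after the present, and let $\mathit{faulty}_j$ say that $j$ is faulty. Relativising the definition of [6] to nonfaulty agents, let $C^\delta\phi$ be the greatest fixed point of
$$(X_i)_{i}\ \mapsto\ \Big(K_i\Big(\phi\cap\bigcap_{j\ne i}\big(\mathit{faulty}_j\cup\odot^{\le\delta(i,j)}X_j\big)\Big)\Big)_{i}. \tag{1}$$
The argument of [6, Corollaries 5.2 and 5.3] carries over.

OBSERVATION 5.3. *Having each agent $i$ respond when $(C^\delta\phi)_i$ first holds is time-optimal.*

Call $\delta$ *anchored* if there are a set $Q$ of at least $2t+1$ agents and integers $o_i\ge0$, vanishing on $Q$, such that $\delta(i,j)\ge o_j-o_i$ for all $i\ne j$, with equality when $j\in Q$. The firing squad constraint $\delta\equiv0$ is anchored. So is every exact schedule with at least $2t+1$ agents acting first.

Let $D\phi$ hold at $(\rho,k)$ if no trigger-free run agrees with $\rho$ at time $k$.

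THEOREM 5.4.

1. *If $\delta$ is anchored, then the time-optimal protocol has each $i$ respond exactly $o_i$ rounds after $C\phi$ first holds. If $t+1$ nonfaulty agents have been triggered by time $s$, then $C\phi$ holds at time $s+t+1$.*
2. *If $\delta(i,j)\ge2$ for all $i\neq j$, then $(C^\delta\phi)_i=K_iD\phi$ for every $i$.*

It is classical that a constant relay delay can be guaranteed under Byzantine failures [18]. Part 2 shows that a two-round guarantee costs nothing: in every run, the optimal response times are the same as for eventual coordination, $\delta\equiv\infty$.

## 6. TESTING FOR COMMON KNOWLEDGE

Evaluating $C\phi$ from its definition means searching a graph whose size is in general exponential in that of a view. The core replaces this search by polynomially many vertex-cover questions about graphs on $[n]$.

In this section $\Sigma_r\subseteq\{0,1\}$, and views are written out in full. An instance consists of $n,t,k$ in unary, the input and trigger sets up to time $k$, an agent $i$, and a view $v\in V_k$. The question is whether $C\phi$ holds at all time-$k$ points at which $i$ is nonfaulty and has view $v$.

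THEOREM 6.1.

1. *From the view of a nonfaulty agent, both the core and the truth value of $C\phi$ can be computed in time $2^t$ times a polynomial in the size of the instance.*
2. *The question above is coNP-complete. It is coNP-hard already for SBA, with $k=3$, $n=3t+1$ and $\phi=\exists0$.*

Thus the absence of common knowledge always has a short certificate, however long the chain of indistinguishable points behind it. Also, unless $\mathrm P=\mathrm{NP}$, optimal SBA cannot be implemented in time polynomial in the size of the view.

## 7. CONCLUDING REMARKS

Common knowledge among Byzantine agents has a concrete form. It is a set of reports about one earlier time, made by a group with a nonfaulty majority. Every nonfaulty agent can find these reports in its own view, although the agents may disagree about who is faulty and about much of the past.

Our protocols exchange full information, so their messages grow exponentially with time, and we make no claim of communication efficiency. Theorem 5.4 also does not cover all timing constraints. We leave open an explicit description of timely common knowledge for $\delta\equiv1$, and for constraints that force only small groups to act simultaneously.

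# APPENDIX

## A. PROOFS

### A.1 Preliminaries

OBSERVATION A.1. *Let $|F|\le t$.*

1. *If $F$ explains $x$, then it explains every $x'\equiv_F x$. So does every superset of $F$ of size at most $t$.*
2. *At time $0$, $F$ explains $x$ iff $x_i\ne\bot$ for all $i\notin F$. At later times, $F$ explains $x$ iff it explains some $y$ such that every $i\notin F$ fits $(y,F)$. In particular, for $|F|\le f$, the set $F$ explains $x$ iff some $(y,F)$ is an $\emptyset$-account of $x$.*
3. *A $W$-account is a $W'$-account for every $W'\supseteq W$. The $W$-accounts depend only on the entries of $x$ outside $W$.*
4. *If $(y,F)$ is a $W$-account and $p\notin W\cup F$, then $x_p^-\equiv_F y$, and $(x_p^-,F)$ is a $W$-account.*
5. *If $(y,F)$ is a cheap $(W+w)$-account, then $(y,F+w)$ is a $W$-account, so $F+w\subseteq R(W)$.*

PROOF. For part 2 at a time $r\ge1$, given a run realising $x$, take any time-$(r-1)$ configuration $y$ that it realises. Conversely, take a run with faulty set $F$ realising $y$, give each $i\notin F$ the view $x_i$ at time $r$, and continue by clean extensions. The rest is immediate from the definitions. □

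Our graphs have vertex set $[n]$ and may have loops. A *cover* is a vertex cover, so it contains every vertex that has a loop.

We define a *conflict graph* $G(x)$ by recursion on time. At time $0$, it has a loop at each $i$ with $x_i=\bot$, and no other edges. For $x$ at time $r\ge1$ and $z$ at time $r-1$, let $H(x,W,z)$ consist of $G(z)$ together with the following edges for each $i\notin W$:

- a loop at $i$, if $x_i=\bot$;
- otherwise, the edges $\{h,i\}$ for which $(x_i^-)_h\ne z_h$.

Let $\mu(x)_h$ be the value that $(x_i^-)_h$ takes for more than $n/2$ agents $i$, or $\bot$ if there is no such value. Set $G(x)=H(x,\emptyset,\mu(x))$.

LEMMA A.2. *Let $|F|\le t$.*

1. *$F$ covers $G(x)$ iff $F$ explains $x$.*
2. *$F$ covers $H(x,W,z)$ iff $F$ explains $z$ and every agent outside $W\cup F$ fits $(z,F)$.*

*Both graphs are computable in polynomial time.*

PROOF. We use induction on time. Part 1 is clear at time $0$, and part 2 follows from part 1 for $z$. If every $i\notin F$ fits $(y,F)$, then $\mu(x)\equiv_F y$, because $n-t>n/2$. Hence we may take $y=\mu(x)$ in Observation A.1(2), and part 1 for $x$ follows from part 2. Finally, each $\mu(x)_h$ is $\bot$ or is copied from position $h$ of a vector inside $x$, so the configurations in the recursion do not grow. □

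LEMMA A.3 (HAJNAL [7]). *Consider a nonempty family of minimum covers of a graph, each of size $f$. Let $B$ be their union and $J$ their intersection.*

1. *Every cover $F$ satisfies $|J\setminus F|+|F\cap B|\ge f$.*
2. *$|B|+|J|\le2f$.*

PROOF. If one endpoint of an edge lies outside $B$, then the other lies in $J$. An edge that misses $J$ therefore lies inside $B$. So $J\cup(F\cap B)$ is a cover, which gives part 1.

Part 2 holds for a family of one cover. When a minimum cover $F$ is added to the family, part 1 gives $|J\setminus F|\ge|F\setminus B|$. Thus the intersection loses at least as many elements as the union gains. □

### A.2 Proofs for Section 4

Until Proposition A.9, $x$ is an $f$-legal configuration at a time $r\ge1$.

#### A.2.1 Few Agents Can Be Blamed

LEMMA A.4. *If $W$ is reachable and tight, then $|R(W)|\le2f$.*

PROOF. Every member of a reachable set $W$ is blamed by some $W$-account. So for reachable $W$, the set $R(W)$ consists exactly of the agents blamed by $W$-accounts.

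We use induction on $|W|$. We maintain a family of $W$-accounts whose blamed sets have a union $B$ with $W\subseteq B$ and $|B|\le2f$. If $W=\emptyset$, start with the empty family. Otherwise, start with all $W'$-accounts, where $W'$ precedes $W$ in a release sequence. The set $W'$ is tight, so the induction hypothesis applies to $B=R(W')$.

Add any $W$-account to the family. The new union $B'$ has size at most $3f<n$. Choose $p\notin B'$, and let $z=x_p^-$. By Observation A.1(4) and Lemma A.2, every blamed set in the enlarged family covers $H(x,W,z)$. This graph has no cover of size less than $f$, since such a cover would give a cheap $W$-account. All these blamed sets are therefore minimum covers, of size $f$, and Lemma A.3 gives $|B'|\le 2f$.

After finitely many additions, the union is $R(W)$. □

PROOF OF LEMMA 4.3. By monotonicity, every reachable set lies in $U$. A maximal release sequence ends at a fixed point of $R$, and hence at $U$.

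If $U$ is tight, then $|U|\le2f<n$ by Lemma A.4. Otherwise there is a cheap $U$-account $(y,F)$. Then $f\ge1$ and $(y,F+j)$ is a $U$-account for every $j$, so $U=[n]$. In this case a maximal release sequence has a first non-tight set, which provides an exit. Exits are $(f-1)$-legal by definition. □

#### A.2.2 Moving between Configurations

An *$f$-step* changes a configuration only within a set of at most $f$ agents that explains it. Steps are reversible, by Observation A.1(1). For $f$-legal configurations at any time, write $x\sim_f x'$ if a sequence of $f$-steps joins them.

LEMMA A.5 (OVERWRITING). *Let $W$ be reachable and tight, and let $p\notin R(W)$. Obtain $x'$ from $x$ by replacing each entry in $R(W)$ by a view with any input and with received configuration $x_p^-$. Then $x\sim_f x'$, in at most $n$ steps.*

PROOF. An $\emptyset$-account exists and does not blame $p$, so $x_p\neq\bot$. Replace the entries one at a time: first those of $W$, in the order of a release sequence, and then the rest.

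When the turn of $w$ comes, there is a $W'$-account $(y,F)$ of $x$ that blames $w$, where $W'\subseteq W$ and all entries in $W'$ have already been replaced. Every unreplaced entry outside $F$ fits $(y,F)$. As $F\subseteq R(W)$, this includes the entry of $p$, so every replaced entry fits as well. Hence $F$ explains the current configuration, and replacing entry $w$ is an $f$-step. □

LEMMA A.6 (LIFTING).

1. *Two configurations with a common cheap $\emptyset$-account are joined by at most $n$ $f$-steps.*
2. *If $y\sim_{f-1}y'$, then every clean extension of $y$ is $\sim_f$-equivalent to every clean extension of $y'$.*

PROOF. For part 1, let $(y,F)$ be the account, and change the entries one at a time. It is an $\emptyset$-account of every intermediate configuration, so $F+j$ justifies the change of entry $j$.

For part 2, it suffices to treat one (possibly trivial) step $y\equiv_F y'$, where $F$ explains $y$ and $|F|<f$. Then $(y,F)$ is a cheap $\emptyset$-account of both extensions. □

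LEMMA A.7 (EXITS). *Let $x$ be loose.*

1. *If $y$ is an exit, then $x$ is joined to every clean extension of $y$ by at most $2n$ $f$-steps.*
2. *For every set $B$ of at most $t$ agents, there is $p\notin B$ such that $x_p^-$ is an exit.*
3. *Any two exits are $\sim_{f-1}$-equivalent.*

PROOF. Let $(y,F)$ be a cheap account for the first non-tight set of a release sequence.

Suppose first that this set is $\emptyset$. Part 1 follows from Lemma A.6(1). For part 2, take $p\notin F\cup B$ and use Observation A.1(4). For part 3, let $(y',F')$ be another cheap $\emptyset$-account, and take $p\notin F\cup F'$. Then
$$y\equiv_F x_p^-\equiv_{F'}y', \tag{2}$$
so $y\sim_{f-1}y'$.

Suppose from now on that $\emptyset$ is tight. The first non-tight set is then $W+w$, with $W$ reachable and tight. By Observation A.1(5), $F+w\subseteq R(W)$. Since $|R(W)|+|B|\le3t<n$, there is $p\notin R(W)\cup B$. By Observation A.1(4), $x_p^-\equiv_F y$ and $x_p^-$ is an exit, proving part 2. Overwriting $R(W)$ as in Lemma A.5 produces a configuration of which $(y,F)$ is an $\emptyset$-account. Lemma A.6(1) now gives part 1.

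For part 3, define sets $E(W)$ for reachable $W$. If $W$ is not tight, let $E(W)$ consist of the first components of the cheap $W$-accounts. If $W$ is tight, let
$$E(W)=\bigcup_{w\in R(W)\setminus W}E(W+w).$$
As $x$ is loose, no tight reachable set is a fixed point of $R$. So every $E(W)$ is nonempty. The set of exits is $E(\emptyset)$.

We show by downward induction on tight reachable $W$ that $E(W)$ lies in one $\sim_{f-1}$-class. Let $w,w'\in R(W)\setminus W$, possibly equal. It suffices to show that $E(W+w)\cup E(W+w')$ lies in one class.

- *Neither $W+w$ nor $W+w'$ is tight.* Let $(y,F)$ and $(y',F')$ be cheap accounts, each for one of these sets. By Observation A.1(5), $F\cup F'\subseteq R(W)$. By Lemma A.4 there is $p\notin R(W)$, and (2) holds for this $p$.
- *Both are tight.* Each of $E(W+w)$ and $E(W+w')$ lies in one class, by induction. If $w\ne w'$, both contain the nonempty set $E(W+w+w')$.
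- *Exactly one is tight, say $W+w'$.* Then $W+w+w'$ is not tight, and $E(W+w)\subseteq E(W+w+w')\subseteq E(W+w')$. The last set lies in one class, by induction. □

LEMMA A.8 (INVARIANCE). *Let $x'$ be obtained from $x$ by an $f$-step that changes only entry $j$. Then $x$ and $x'$ have the same set $Z$, and $j\notin Z$. If they are loose, then they have a common exit.*

PROOF. We use subscripts to indicate the configuration. The set justifying the step contains $j$ and explains both configurations. So $j\in R_x(\emptyset)$ and $j\in R_{x'}(\emptyset)$. For every $W$ containing $j$, the two configurations have the same $W$-accounts. Hence $U_x$ is a fixed point of $R_{x'}$ and vice versa, which gives $U_x=U_{x'}\ni j$.

Suppose that both are loose. In the notation of the previous proof, $E_x(\{j\})=E_{x'}(\{j\})$. There are three cases.

- If $\emptyset$ is tight for both, this nonempty set consists of exits of both.
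- If $\emptyset$ is tight for exactly one, say $x'$, then $E_x(\emptyset)\subseteq E_x(\{j\})=E_{x'}(\{j\})\subseteq E_{x'}(\emptyset)$.
- Otherwise, take cheap $\emptyset$-accounts $(y,F)$ of $x$ and $(y',F')$ of $x'$, and choose $p\notin F\cup F'\cup\{j\}$. As $x_p=x'_p$, Observation A.1(4) shows that $x_p^-$ is an exit of both. □

#### A.2.3 The Main Theorems

PROPOSITION A.9. *On $f$-legal time-$r$ configurations, $\operatorname{core}_f$ is well defined, and $x\sim_f x'$ iff $\operatorname{core}_f(x)=\operatorname{core}_f(x')$.*

PROOF. We use induction on $r$, for all budgets at once.

Let $r=0$. If $f=0$, no step changes anything. If $f\ge1$, one step fills in all $\bot$ entries, after which entries can be changed one at a time. So all $f$-legal configurations are equivalent.

Let $r\ge1$. The core is well defined by Lemma A.7(3) and the induction hypothesis. Every $f$-step splits into $f$-steps that change one entry each, and these preserve the core by Lemma A.8.

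Conversely, suppose that the cores are equal. A configuration is pinned exactly when its core has time $r$, so either both are pinned or both are loose.

If both are pinned, they have the same $Z$ and coincide on it. Apply Lemma A.5 to each, with $W=U$, the same $p\in Z$ and the same inputs. The two results are identical, so $x\sim_f x'$.

If both are loose, choose exits $y$ and $y'$. These have equal cores, so $y\sim_{f-1}y'$ by induction. Lemmas A.7(1) and A.6(2) give $x\sim_f x'$. □

PROOF OF LEMMA 4.5. Independence of the exits is part of Proposition A.9. The configurations received by two nonfaulty agents are explained by $F(\rho)$ and coincide outside it. They thus differ by a $t$-step, and have the same core. □

PROOF OF THEOREM 4.6. By Lemma 4.5, $Q$-adjacent points have the same core.

For the converse, let $k\ge1$. We first claim that two runs $\rho,\rho'$ realising the same time-$(k-1)$ configuration $x$ are $Q$-connected at time $k$. Choose $p\in Q$ nonfaulty in both, and fix $a\in\Sigma_k$. In each run, replace the time-$k$ view of $p$ by $(a,x)$, keep the other views up to time $k$, and continue by clean extensions. Each run has a nonfaulty member of $Q$ other than $p$, so it is $Q$-adjacent at time $k$ to its modification. The two modifications are $Q$-adjacent through $p$. This proves the claim. The same argument, with the view $a$, connects all points at time $0$.

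Now let two time-$k$ points have the same core. Choose a configuration received by a nonfaulty agent at each. By Proposition A.9, a sequence of $t$-steps joins these configurations. The two ends of any step are realised by a single run, whose faulty set is the set justifying the step. Applying the claim at each configuration of the sequence connects the two points. □

PROOF OF THEOREM 4.7. The case $k=0$ follows from Theorem 4.6, so let $k\ge1$.

*Part 1.* Compute the core, always choosing an exit $x_p^-$ with $p\notin F(\rho)$, as Lemma A.7(2) permits. This gives configurations $x^{k-1},\dots,x^r$, where $x^s$ has time $s$ and budget $f_s=t-(k-1-s)$. By downward induction, each is received by a nonfaulty agent of $\rho$, and is therefore realised by $\rho$. Part 1 follows. Below, we write $x=x^r$ and $f=f_r$.

*Part 2.* If $r=0$ then $Z=[n]$, and the claim is clear. Let $r\ge1$, let $\rho'$ conform with $\kappa$, and put $F'=F(\rho')$. Since $|Z|\ge n-2f>t$, there is $p\in Z\setminus F'$. Let $z=x_p^-$ and $H=H(x,U,z)$.

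No $U$-account blames $p$, and $U$ is tight. By Observation A.1(4) and Lemma A.2, the blamed sets of the $U$-accounts are exactly the minimum covers of $H$, and have size $f$. Their union is $U$. Let $c\le f$ be the size of their intersection.

The run $\rho'$ realises $z$, and every member of $Z\setminus F'$ fits $(z,F')$. Hence $F'$ covers $H$. Lemma A.3 gives $|F'\cap U|\ge f-c$ and $|U|\le2f-c$. As $2t+c<n$,
$$2|F'\cap Z|\le 2(t-f+c)<n-2f+c\le|Z|.$$

*Part 3.* The "if" direction follows from Theorem 4.6 and part 1. For the other direction, let $\rho'$ conform with $\kappa$. It suffices to construct a run $\rho''$ with the same faulty set and nonfaulty inputs as $\rho'$, whose core at time $k$ is $\kappa$.

We first construct $\rho''$ up to time $r$, together with a configuration $x'\sim_f x$ that it realises.

- If $r=0$ and $f=0$, use $\rho'$ and $x'=x$.
- If $r=0$ and $f\ge1$, use $\rho'$ and any $\bot$-free configuration $x'$ that it realises.
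- If $r\ge1$, take $p$ and $z$ as in part 2. Obtain $x'$ by overwriting $U$ as in Lemma A.5, giving the agents nonfaulty in $\rho'$ their time-$r$ inputs from $\rho'$. Let $\rho''$ follow $\rho'$ up to time $r-1$, and give each nonfaulty $i$ the view $x'_i$ at time $r$. This is permissible, because nonfaulty members of $Z$ keep their views from $\rho'$, and $\rho'$ realises $z$.

Continue $\rho''$ by successive clean extensions of $x'$, with the inputs of $\rho'$. By Lemmas A.6(2) and A.7(1) and induction on $s$, the time-$s$ configuration in this sequence is $\sim_{f_s}$-equivalent to $x^s$, for $r\le s\le k-1$. The one at time $k-1$ is what the nonfaulty agents receive at time $k$. By Proposition A.9, the core of $(\rho'',k)$ is $\kappa$. □

### A.3 Proofs for Section 5

CLAIM A.10.

1. *Two runs conforming with the same nonvoid core of a point agree at time $0$.*
2. *At a time $k\ge t+1$ the core is nonvoid, and two runs conforming with it agree at time $k-t-1$.*

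PROOF. Let the core be $(r,Z,x|_Z)$. If $Z=[n]$, the runs agree at time $r$. If $r\ge1$, then by Theorem 4.7(2) some member of $Z$ is nonfaulty in both runs. It has the same time-$r$ view in both, so they agree at time $r-1$. This proves part 1.

With budget $0$, the computation of the core always stops, with $Z=[n]$. For $k\ge t+1$, it therefore stops either at a time $r\ge k-t$, or at $r=k-t-1$ with $Z=[n]$. Part 2 follows. □

PROOF OF COROLLARY 5.1. All nonfaulty agents compute the same core, and it is nonvoid at time $t+1$. So they decide together on the same value.

Suppose the core is nonvoid, but neither $C\exists0$ nor $C\exists1$ holds. By Theorem 4.7(3), all nonfaulty initial values are $1$ in one conforming run, and all are $0$ in another. Some agent is nonfaulty in both, contradicting Claim A.10(1). Hence the decision is valid.

In any solution of SBA, the event "the nonfaulty agents decide $b$ now" is preserved by adjacency and implies $\exists b$. It thus implies $C\exists b$. By Theorem 4.7(3), this fails whenever the core is void. □

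PROOF OF OBSERVATION 5.3. The map (1) is monotone. By the Knaster–Tarski theorem, its greatest fixed point exists and contains every tuple that is contained in its own image. The tuple of response events of a safe protocol is such a tuple, since responses are determined by views. So no safe protocol has $i$ respond before $(C^\delta\phi)_i$ holds.

Conversely, the view of $i$ determines whether $(C^\delta\phi)_i$ holds now for the first time. The fixed-point equation shows that responding at these first times is safe. □

PROOF OF THEOREM 5.4. *Part 1.* All nonfaulty agents identify the first time $k^*$ at which $C\phi$ holds, if there is one. Responding at $k^*+o_i$ is safe, because $\phi$ remains true and $o_j-o_i\le\delta(i,j)$.

In any safe protocol, the nonfaulty members of $Q$ respond simultaneously. The event that they respond now is preserved by $Q$-adjacency and implies $\phi$. So it implies $C_Q\phi$, which equals $C\phi$ by Theorem 4.6. If a nonfaulty $i$ responds at time $k$, then the nonfaulty members of $Q$ respond by time $k-o_i$. Hence $k\ge k^*+o_i$.

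Suppose that $t+1$ nonfaulty agents have been triggered by time $s$. By Claim A.10(2), every run conforming with the core at time $s+t+1$ agrees with the actual run at time $s$. One of the $t+1$ agents is nonfaulty in that run, and so is triggered in it. Theorem 4.7(3) gives $C\phi$.

*Part 2.* We have $D\phi\subseteq\phi$, since a prefix in which $\phi$ is false has a trigger-free continuation.

Suppose that $D\phi$ holds at $(\rho,k)$, and let $j$ be nonfaulty. We claim that $K_jD\phi$ holds at $(\rho,k+2)$. If not, there is a run $\rho'$ in which $j$ is nonfaulty with the same time-$(k+2)$ view, and a trigger-free $\rho''$ agreeing with $\rho'$ at time $k+2$. Both $\rho$ and $\rho''$ then agree with $\rho'$ at time $k+1$. As $n>3t$, some agent is nonfaulty in all three runs. It has the same time-$(k+1)$ view in $\rho$ and $\rho''$, so these agree at time $k$, a contradiction.

It follows that $(K_iD\phi)_i$ is contained in its image under (1). Hence $K_iD\phi\subseteq(C^\delta\phi)_i$.

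Conversely, write $X=C^\delta\phi$. Each $X_j$ is determined by the view of $j$ and implies $\phi$. Suppose that $X_i$ holds at a time-$k$ point at which $K_iD\phi$ fails. Then $X_i$ holds at some $(\rho,k)$ such that a trigger-free $\rho'$ agrees with $\rho$ at time $k$.

Choose a time-$k$ configuration realised by both runs, and replace both futures by the same trigger-free clean extensions of it. The event $X_i$ still holds at $(\rho,k)$. Choose $j\ne i$ nonfaulty in both runs. By (1), $X_j$ holds at some time in $\rho$. But $j$ has the same views in both runs at all times, so $X_j$ holds at that time in $\rho'$. This contradicts the fact that $\rho'$ is trigger-free. □

### A.4 Proof of Theorem 6.1

At time $0$ the core is void and $C\phi$ is false, so assume $k\ge1$.

*Computing the core.* Follow a release sequence until it ends or reaches a non-tight set. By Lemma A.4, every set $W$ encountered has size at most $2f$. So for each $W$-account $(y,F)$ there is $p\notin W\cup F$, and $y$ may be replaced by $x_p^-$. Letting $p$ range over the agents with $x_p\neq\bot$, Lemma A.2 gives:

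- an agent $j\notin W$ lies in $R(W)$ iff some $H(x,W,x_p^-)$ has a cover of size at most $f$ containing $j$;
- $W$ is not tight iff some $H(x,W,x_p^-)$ has a cover of size less than $f$, in which case $x_p^-$ is an exit.

Each such question is answered in time $2^f\operatorname{poly}(n)$, by branching on the endpoints of an uncovered edge. There are polynomially many questions, and each exit found is a part of the given view.

*Testing $C\phi$.* Call entry $h$ of a configuration $x$ *marked* if $x_h\ne\bot$ and either its input lies in the trigger set, or entry $h$ of $x_h^-$ is marked. In a run realising $x$, the entry of a nonfaulty agent is marked iff that agent has been triggered.

By Theorem 4.7(3), $C\phi$ fails iff some trigger-free run conforms with the core. For the void core, such a run exists. For a core $(0,[n],x)$, it exists iff at most $t$ entries of $x$ are marked.

For a core $(r,Z,x|_Z)$ with $r\ge1$, it exists iff for some $p\in Z$ the graph $H(x,U,x_p^-)$ has a cover $F$ of size at most $t$ that contains all marked positions of $x_p^-$ and of $x|_Z$. Indeed, given such a run, take its faulty set and a nonfaulty $p\in Z$. Conversely, given $p$ and $F$, take a run with faulty set $F$ realising $x_p^-$. At time $r$, give each $i\in Z\setminus F$ the view $x_i$, and let each $i\in U\setminus F$ receive $x_p^-$ with a non-triggering input. Then continue without triggers.

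These are at most $n$ further cover questions, which proves part 1.

*Membership in coNP.* A certificate for a negative answer has three parts.

1. A set explaining $v^-$ and not containing $i$. This shows that $v$ is a possible view of a nonfaulty $i$.
2. A sequence of moves starting from $v^-$ with budget $t$. A move is either a step within the current budget, or a passage from a clean extension of some $y$ to $y$ itself. The latter lowers the budget by one, and $y$ must be legal for the new budget. Each move comes with an explaining set that justifies it.
3. A set $F'$ of size at most $t$ that explains the final configuration $x'$ and contains all its marked positions.

By Lemma A.2, a certificate can be checked in polynomial time.

Given a certificate, take a run with faulty set $F'$ realising $x'$, and continue it by trigger-free clean extensions. This run is trigger-free. By repeated use of Lemma A.6(2), the configuration received in it at time $k$ is $\sim_t$-equivalent to $v^-$. The cores are thus equal, and $C\phi$ fails by Theorem 4.6.

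Conversely, if $C\phi$ fails, apply the proof of Theorem 4.7 to a trigger-free conforming run $\rho'$. By Lemma A.7(1), each $x^{s+1}$ leads to $x^s$ in at most $2n+1$ moves. At most $n+1$ further steps lead from $x^r$ to $x'$, and we take $F'=F(\rho')$. Every entry used along the way is a part of $v$, an input, or a pair of these. So the certificate has polynomial size.

*Hardness.* We reduce from the complement of Independent Set. Let $\Gamma_0$ be a graph on $m\ge2$ vertices, and let $1\le a\le m$. The question is whether its independence number $\alpha$ is at most $a$.

Add $a$ new, mutually nonadjacent vertices, each joined to all vertices of $\Gamma_0$. The minimum cover of the resulting graph has size $m+a-\max(\alpha,a)$. Let $t=2m$ and $n=3t+1$. Let $\Gamma$ consist of two disjoint copies of this graph, padded with isolated vertices to $n$ vertices. The set $F_0$ of the $t$ vertices coming from $\Gamma_0$ covers $\Gamma$. The minimum cover of $\Gamma$ has size $t$ if $\alpha\le a$, and at most $t-2$ otherwise.

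Define a time-1 configuration $y$ by setting $(y_j^-)_h=1$ if $j\in F_0$ and $\{h,j\}$ is an edge of $\Gamma$, and $(y_j^-)_h=0$ otherwise. Then $\mu(y)$ is the zero vector and $G(y)=\Gamma$. Let $x$ be the clean extension of $y$, and let $v$ be the time-3 view with $v^-=x$. It has size $O(n^3)$. It is the view of an agent $i\notin F_0$ in a run with faulty set $F_0$ in which all nonfaulty initial values are $0$. By the proof of Corollary 5.1, $C\exists0$ holds there iff the core is nonvoid.

Suppose that $\alpha\le a$. Let $B$ be the union of the minimum covers of $\Gamma$, so $|B|\le2t$ by Lemma A.3. For any $B$-account $(y',F)$ of $x$ with budget $t$, there is $p\notin B\cup F$. Hence $y=x_p^-\equiv_F y'$, so $F$ covers $\Gamma$, and therefore $F\subseteq B$. Thus $R(B)=B$, the configuration $x$ is pinned, and the core is nonvoid.

Suppose that $\alpha>a$, and let $F$ be a cover of size at most $t-2$. Then $(y,F)$ is a cheap $\emptyset$-account of $x$ with budget $t$, and $(\mu(y),F)$ is a cheap $\emptyset$-account of $y$ with budget $t-1$. The computation reaches time $0$ with budget $t-2\ge1$, so the core is void.

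Hence $C\exists0$ holds iff $\alpha\le a$. □
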